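\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PY}{\mathcal{P}_Y}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\bh}{B(\H)}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bc}{\mathbf{c}}
\DeclareMathOperator{\Alg}{Alg}
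\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Norm closed irreducible maximal triangular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  It has been known since 1970 that a weakly closed maximal triangular algebra
  is a nest algebra. We show that a norm closed one may have no non-trivial
  invariant subspace at all, and we determine which nests are the invariant
  lattices of norm closed maximal triangular algebras. We also construct a
  triangular algebra containing two compact operators with no common invariant
  subspace, which answers a question of Marcoux, Radjavi and Rosenthal.
\end{abstract}

\maketitle

\section{Introduction}

In 1960 Kadison and Singer \cite{KS} proposed an infinite-dimensional
counterpart of the upper triangular matrices. They called an algebra $\T$ of
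Hilbert space operators \emph{triangular} when $\T\cap\T^*$ is a maximal abelian
self-adjoint algebra (masa). No topological condition is imposed, and so Zorn's
Lemma places every triangular algebra inside a maximal one. The invariant
projections of a maximal triangular algebra form a nest, which for matrices is a
complete flag and determines the algebra. Kadison and Singer discovered that in
infinite dimensions the nest can be as small as $\{0,I\}$. Algebras with no
other invariant projections are called \emph{irreducible}, and the triangular
ones were studied further by Solel \cite{Solel}.

How much of the matrix picture survives depends on the topology. Rosenthal
\cite{Rosenthal} and Tsuji \cite{Tsuji} proved that a weakly closed maximal
triangular algebra is the nest algebra of a multiplicity-free nest. For the norm
topology much less is known. Orr \cite{OrrClosure} and Poon \cite{Poon} showed
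that maximal triangular algebras can fail to be norm closed, so that Zorn's
Lemma is of no direct help in producing closed ones. Closed examples other than
nest algebras were constructed by Orr in \cite{OrrMemoir,OrrNew}, but these have
an abundance of invariant subspaces. Dong and Lu \cite{DongLu} developed a theory
of norm closed maximal triangular algebras which allows the invariant nest to
have infinite-dimensional atoms. To our knowledge no example with such an atom
has been given, and it has remained undecided whether an irreducible maximal
triangular algebra can be norm closed.

A related problem concerns compact operators. Marcoux, Radjavi and Rosenthal
\cite{MRR} asked whether every collection of compact operators contained in a
triangular algebra is simultaneously triangularizable. They proved that this is
so for collections of finite-rank operators and for norm closed algebras of
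compact operators.

This paper settles both problems. In Theorem~\ref{main-thm} we construct norm
closed irreducible maximal triangular algebras on separable Hilbert space. They
are maximal among all triangular algebras, closed or not, and there are
$2^{\cont}$ similarity classes of them, where $\cont$ is the cardinality of the
continuum. In Theorem~\ref{compact-thm} we find two compact operators, with
singular values decaying as fast as we please, which lie in a triangular algebra
and have no common invariant subspace. Finally, in Theorem~\ref{lattice-thm} we
show that a nest is the invariant lattice of a norm closed maximal triangular
algebra if and only if each of its atoms has rank one or infinite rank.

The method has a parallel in \cite{OrrNew}. There Orr uses ``liminal seminorms'' to
record what remains of an operator matrix at infinity, and obtains triangular
algebras by constraining this residue. He proves maximality by interpolation: if
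$X$ violates a constraint, then sums $A$ and $B$ of orthogonal finite-rank
pieces, pushed out to infinity, make $AXB$ equal to a forbidden operator
\cite[Lemma~3.13 and Theorem~3.14]{OrrNew}. We have no nest to work with, so we
reach infinity by translating along the diagonal of a doubly infinite matrix, and
our residue is an operator, the \emph{liminal part}. Nor is there a ready supply
of multipliers $A$ and $B$. They must be adjoined to the algebra, and the main
work (Theorem~\ref{interpolation-at-infinity}) is to solve the interpolation
problem exactly while leaving their behavior at infinity free enough that the
norm closure stays triangular. For this we also rely on the paving theorem of
Marcus, Spielman and Srivastava \cite{MSS}.

The closed algebras are obtained by transfinite recursion. No set-theoretic
hypothesis beyond the usual axioms is needed, but the construction does not give
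a concrete description of the kind available in \cite{OrrNew}.

\section{Preliminaries}

All Hilbert spaces are complex and separable. We write $P_M$ for the projection
onto a subspace $M$, and say that $X$ is \emph{carried by} $M$ if $X=P_MXP_M$.
The rank-one operator $\langle\,\cdot\,,\zeta\rangle\xi$ is denoted by
$\xi\otimes\zeta^*$, and the Hilbert--Schmidt norm by $\|\cdot\|_2$. An algebra
containing a masa is triangular precisely when all of its self-adjoint elements
lie in that masa.

A \emph{nest} $\N$ is a complete chain of projections containing $0$ and $I$,
its \emph{atoms} are the minimal non-zero differences of its members, and
$\Alg\N$ is the algebra of operators leaving it invariant; see \cite{Davidson}.
A nest without atoms is \emph{continuous}. It can be written as $N_t=E([0,t])$,
$0\le t\le 1$, for a spectral measure $E$ equivalent to Lebesgue measure, and the
\emph{diagonal seminorms} on $\Alg\N$ are then
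\[
  i_t(X):=\inf\{\|(N_u-N_s)X(N_u-N_s)\| : s<t<u\}.
\]
We shall use the following two theorems. The first is needed only in
Section~\ref{lattice-section}.

\begin{theorem}[Interpolation Theorem; \cite{OrrMemoir}, in the form of
  {\cite[Theorem~2.5]{OrrNew}}]\label{interpolation-thm}
  If $\N$ is a continuous nest, $X\in\Alg\N$ and $a>0$, then
  $AXB=E(\{t:i_t(X)\ge a\})$ for some $A,B\in\Alg\N$.
\end{theorem}

\begin{theorem}[Paving Theorem; \cite{MSS}]\label{paving-thm}
  Let $X$ be a bounded operator on $\ell^2(\ZZ)$ with zero diagonal, and let
  $\e>0$. Then $\ZZ$ has a finite partition such that the compression of $X$ to
  $\ell^2(V)$ has norm at most $\e$ for each class $V$.
\end{theorem}

For real $r>0$ let $s(X,r):=\inf\{\|X-F\|:\rank F<r\}$. When $X$ is compact and
$r\in\NN$ this is the $r$th singular value. The spectral projection of $|X|$ for
$(t,\infty)$ has rank less than $r$ if $t\ge s(X,r)$, and rank at least $r$ if
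$0\le t<s(X,r)$.

Until Section~\ref{lattice-section} we work on $\H:=\ell^2(\ZZ)$, with standard
basis $(e_k)$ and bilateral shift $U$. Our masa is $\D:=\{U\}''$, the algebra of
Laurent operators, which contains no non-zero compact operator. Let $Q_\rho$ be
the projection onto the span of $\{e_k:|k|\le\rho\}$, and put
\[
  \tau_k(X):=U^{-k}XU^k,
  \qquad
  |X|_\rho:=\max\{\|XQ_\rho\|,\|Q_\rho X\|\}.
\]
The automorphisms $\tau_k$ fix $\D$ pointwise. On bounded sets the seminorms
$|\cdot|_\rho$ define the strong-$*$ topology, which is separable and metrizable
there and makes multiplication jointly continuous.

Fix disjoint finite intervals $I_m\subseteq\ZZ$ whose lengths $n_m$ satisfy
\[
  (n_1+\dots+n_{m-1})/n_m\longrightarrow 0,
\]
and let $\Pi_m$ be the projection onto $\ell^2(I_m)$. Fix also a free ultrafilter
$\U$ on $\NN$. The phrase ``for almost all $m$'' will mean for all $m$ in some
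member of $\U$. The formula
\[
  \mu(f):=\lim_{m\to\U}\frac1{n_m}\sum_{k\in I_m}f(k)
\]
defines a translation-invariant mean on $\ell^\infty(\ZZ)$, and we write $\mu(S)$
for the mean of the indicator function $1_S$. Weyl's equidistribution argument
provides sets which are independent of many functions at once.

\begin{lemma}\label{independence-lemma}
  Let $\F$ be a family of fewer than $\cont$ bounded non-negative functions on
  $\ZZ$, and let $0<\delta<1$. Then there is $S\subseteq\ZZ$ such that
  $\mu(1_Sf)=\delta\mu(f)$ for all $f\in\F$.
\end{lemma}

\begin{proof}
  The characters $\chi_\theta(k)=e^{2\pi ik\theta}$, $\theta\in\RR/\ZZ$, are
  orthonormal with respect to $\mu$. By Bessel's inequality, each $f$ satisfies
  $\mu(\chi_\theta f)=0$ for all but countably many $\theta$. Hence there is a
  $\theta$ with $\mu(\chi_{j\theta}f)=0$ for all $f\in\F$ and all integers
  $j\ne0$. For each trigonometric polynomial $p$, the mean of $p(k\theta)f(k)$ is
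  then $\mu(f)\int p$. Take $S:=\{k:k\theta\in[0,\delta)\bmod 1\}$, and squeeze
  $1_{[0,\delta)}$ between trigonometric polynomials with integrals close to
  $\delta$.
\end{proof}

\section{Interpolation at infinity}

In this section we set up our description of behavior at infinity and prove the
interpolation result on which the construction rests. The generators of our
algebras will be required to reappear, approximately, at a substantial set of
places along the diagonal.

\begin{definition}
  For a finite set $F\subseteq\bh$, $\rho\in\NN$ and $\e>0$, let
  \[
    V(F,\rho,\e):=\{k\in\ZZ:|\tau_k(G)-G|_\rho<\e\text{ for all }G\in F\}.
  \]
  A set $\G\subseteq\bh$ is \emph{recurrent} if $\mu(V(F,\rho,\e))>0$ for all
  finite $F\subseteq\G$ and all $\rho$ and $\e$. The \emph{liminal part} of
  $X\in\bh$ along an ultrafilter $q$ on $\ZZ$ is the weak operator limit
  \[
    \Phi_q(X):=\lim_{k\to q}\tau_k(X).
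  \]
\end{definition}

Liminal parts are a weak form of the limit operators of \cite{RRS}. The standard
device of an idempotent ultrafilter lets us arrange that they are their own
liminal parts.

\begin{lemma}\label{idempotent-lemma}
  If $\G$ is recurrent then there is an ultrafilter $q$ on $\ZZ$, all of whose
  members have positive mean, such that $\tau_k(G)\to G$ strong-$*$ along $q$ for
  each $G\in\G$, and $\Phi_q\circ\Phi_q=\Phi_q$.
\end{lemma}

\begin{proof}
  Let $\Sigma$ be the set of ultrafilters which contain every set of mean $1$ and
  every $V(F,\rho,\e)$ with $F\subseteq\G$. These sets have the finite
  intersection property, so $\Sigma$ is a non-empty closed subset of $\beta\ZZ$.
  Addition in $\beta\ZZ$ is given by
  $\lim_{j\to q+r}f(j)=\lim_{k\to q}\lim_{l\to r}f(k+l)$. By invariance of $\mu$
  and the inequality
  \[
    |\tau_{k+l}(G)-G|_\rho\le|\tau_k(\tau_l(G)-G)|_\rho+|\tau_k(G)-G|_\rho,
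  \]
  $\Sigma$ is a subsemigroup. Every closed subsemigroup of $\beta\ZZ$ contains an
  idempotent, by the Ellis--Numakura Theorem \cite[Theorem~2.5]{HS}, and
  $\Phi_{q+q}=\Phi_q\circ\Phi_q$.
\end{proof}

For the remainder of the section, fix a recurrent set $\G$ of cardinality less
than $\cont$ and an ultrafilter $q$ as in the lemma, and write $\Phi:=\Phi_q$.
Since $q$ is free, $U^k\to0$ weakly along $q$. Fix also $X\in\bh$, and let
\[
  X_\infty:=\Phi(X),\qquad Z:=X-X_\infty.
\]
Thus $\Phi(X_\infty)=X_\infty$ and $\Phi(Z)=0$. For an operator $Y$, let $\PY$
be the set of pairs $(c,d)$ of contractions on $\H$ such that $cYd=0$.

\begin{theorem}\label{interpolation-at-infinity}
  There are $Y\in\bh$ and $(A,B)\in\PY$ with the following properties.
  \begin{enumerate}
    \item If $Z=0$ then $Y=0$. If $Z\ne0$ then $AZB$ is a non-zero multiple of a
      rank-one projection.
    \item For all $(c,d)\in\PY$, finite $F\subseteq\G$, $\rho\in\NN$ and $\e>0$,
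      the set of $k\in V(F,\rho,\e)$ for which
      \[
        |\tau_k(A)-c|_\rho,\qquad |\tau_k(B)-d|_\rho,\qquad
        |\tau_k(AX_\infty B)-cX_\infty d|_\rho
      \]
      are all less than $\e$ has positive mean.
  \end{enumerate}
\end{theorem}

The proof requires four lemmas. The first says that, on suitably placed windows,
an operator is close in norm to a direct sum of copies of its liminal part.

\begin{lemma}\label{window-lemma}
  Given $T_1,\dots,T_r\in\bh$, $\sigma\in\NN$ and $\eta>0$, there is $V\in q$ such
  that for every $\Lambda\subseteq V$ the map
  \[
    J:\ell^2(\Lambda)\otimes Q_\sigma\H\to\H,\qquad J(e_k\otimes x):=U^kx,
  \]
  is an isometry and
  $\|J^*T_lJ-I\otimes Q_\sigma\Phi(T_l)Q_\sigma\|\le\eta$ for $1\le l\le r$.
\end{lemma}

\begin{proof}
  For $|i|,|j|\le\sigma$, the $(i,j)$ block of $J^*T_lJ$ is the compression of
  $U^{-i}T_lU^j$ to $\ell^2(\Lambda)$. The diagonal entries of $U^{-i}T_lU^j$ are
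  $\langle\tau_k(T_l)e_j,e_i\rangle$, which converge along $q$ to
  $\langle\Phi(T_l)e_j,e_i\rangle$. Apply Theorem~\ref{paving-thm} to the
  off-diagonal part. One class of the partition belongs to $q$, so there is a
  member of $q$ on which the compression of $U^{-i}T_lU^j$ is within
  $\eta/(2\sigma+1)^2$ of this scalar. Intersect these finitely many sets with
  the residue class modulo $2\sigma+1$ that belongs to $q$.
\end{proof}

Although $\Phi(Z)=0$, the operator $Z$ may leave a residue at infinity once it is
rescaled. This can happen even when $Z$ is compact. The next lemma extracts that
residue.

\begin{lemma}\label{scale-lemma}
  There is $W\in\bh$, equal to $0$ if $Z=0$, with the following property. For each
  $\gamma>0$ there are $\beta>0$, numbers $\lambda_m\ge0$ and projections $R_m$
  such that, for almost all $m$,
  \begin{equation}\label{scale-eq}
    \rank R_m\le\gamma n_m,\quad
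    s(Z,\beta n_m)\ge\lambda_m,\quad
    \|\Pi_m(ZR_m^\perp-\lambda_mW)\Pi_m\|\le\gamma\lambda_m.
  \end{equation}
\end{lemma}

\begin{proof}
  Write $s_m(\beta):=s(Z,\beta n_m)$.

  \textbf{Case 1:} For every $\gamma>0$ there is $\beta>0$ such that
  $s_m(\gamma)\le\gamma s_m(\beta)$ for almost all $m$. (This includes $Z=0$.)
  Take $W:=0$ and $\lambda_m:=s_m(\beta)$, and let $R_m$ be the spectral
  projection of $|Z|$ for $(s_m(\gamma),\infty)$.

  \textbf{Case 2:} Otherwise, since $\U$ is an ultrafilter, there is $\gamma_0>0$
  such that for every $\gamma>0$ we have $s_m(\gamma_0)>\gamma_0s_m(\gamma)$ for
  almost all $m$. Take $\beta:=\gamma_0$ and $\lambda_m:=s_m(\gamma_0)$, which is
  positive for almost all $m$. Let $R_m$ be the spectral projection of $|Z|$ for
  $(\lambda_m/\gamma_0,\infty)$. For each $\gamma$ we then have
  $\rank R_m<\gamma n_m$ for almost all $m$. The block diagonal operator
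  \[
    W:=\sum_{\lambda_m>0}\lambda_m^{-1}\Pi_mZR_m^\perp\Pi_m
  \]
  has norm at most $1/\gamma_0$ and satisfies \eqref{scale-eq}.
\end{proof}

From now on let $Y:=\Phi(W)$, so that $\Phi(Y)=Y$. We shall need to make a small
product $aYb$ vanish exactly, without disturbing $aZb$.

\begin{lemma}\label{correction-lemma}
  There is $\kappa>0$ with the following property. Let $E$ and $M_0\subseteq M$
  be finite-dimensional subspaces with $M\perp E$, and let $a=P_{M_0}a$ and
  $b=bP_{M_0}$ be carried by $M$. Then there are a subspace $M'\supseteq M$,
  orthogonal to $E$ and of dimension at most $\dim M+2\dim M_0$, and operators
  $a',b'$ carried by $M'$, such that
  \[
    a'Yb'=0,\qquad a'Zb'=aZb,\qquad
    \|a'-a\|,\ \|b'-b\|\le(\|aYb\|/\kappa)^{1/2}.
  \]
\end{lemma}

\begin{proof}
  We may suppose $Y\ne0$. Choose unit vectors $\xi,\zeta$ with
  $8\kappa:=\langle Y\xi,\zeta\rangle>0$. We claim that the range of any
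  projection $P$ of finite corank contains vectors $x,x'$ of norm at most $1$
  with $\langle Yx,x'\rangle=\kappa$ and $\langle Zx,x'\rangle=0$.

  Let $\xi_k:=PU^k\xi$ and $\zeta_k:=PU^k\zeta$. Along $q$ these vectors tend
  weakly to $0$, while $\langle Y\xi_k,\zeta_k\rangle\to8\kappa$ and
  $\langle Z\xi_k,\zeta_k\rangle\to0$. If $PZP=0$, put $x_k:=\xi_k$ and
  $x_k':=\zeta_k$. If not, take unit vectors $w,w'\in\ran P$ with
  $\langle Zw,w'\rangle\ne0$, and put $x_k:=\xi_k+w$. Then
  $\langle Zx_k,\zeta_k\rangle\to0$ and
  $\langle Zx_k,w'\rangle\to\langle Zw,w'\rangle$, so there are scalars $t_k\to0$
  for which $x_k':=\zeta_k+t_kw'$ is eventually orthogonal to $Zx_k$. In either
  case $\langle Yx_k,x_k'\rangle\to8\kappa$ and eventually both vectors have norm
  at most $2$. Rescaling one such pair proves the claim.

  Apply the claim $\dim M_0$ times, each time choosing vectors orthogonal to $E$,
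  to $M$ and the vectors already chosen, and to the images of $M$ and those
  vectors under $Y,Y^*,Z,Z^*$. This gives contractions $u=uP_{M_0}$ and
  $v=vP_{M_0}$, with ranges orthogonal to $E$, such that $v^*Yu=\kappa P_{M_0}$,
  $v^*Zu=0$, and $P_MTu=v^*TP_M=0$ for $T=Y,Z$. Let $y:=aYb$, which we may suppose
  is non-zero, and $t:=(\|y\|/\kappa)^{1/2}$. Then take
  \[
    a':=a+tv^*,\qquad b':=b-(t\kappa)^{-1}uy,\qquad M':=M+\ran u+\ran v.
    \qedhere
  \]
\end{proof}

We can now build the finite-rank pieces of $A$ and $B$. Let $a$ and $b$ be
carried by $M$. Call an integer $k$ \emph{good} for $(M,a,b)$, relative to
$(c,d,\rho,\e)$, if each of
\[
  \|P_M^\perp U^kQ_\rho\|,\quad |\tau_k(a)-c|_\rho,\quad |\tau_k(b)-d|_\rho,\quad
  |\tau_k(aX_\infty b)-cX_\infty d|_\rho
\]
is less than $\e$. In the next lemma it is important that $V$ does not depend on
$\theta$.

\begin{lemma}\label{block-lemma}
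  Given $(c,d)\in\PY$, $\rho\in\NN$ and $\e>0$, there are $V\in q$ and $L>0$, and
  for each $\theta>0$ there is $\omega\in(0,1)$, with the following property. Let
  $0<\delta\le\omega$ and let $\F$ be a family of fewer than $\cont$ subsets of
  $\ZZ$. Then there is $S\subseteq\ZZ$ such that:
  \begin{enumerate}
    \item $\mu(S\cap V')=\delta\mu(V')$ for all $V'\in\F$.
    \item For almost all $m$, and for every subspace $E$ with
      $\dim E\le\omega\delta n_m$, there are a subspace $M\perp E$ with
      $\dim M\le L\delta n_m$ and contractions $a,b$ carried by $M$, such that
      $aZb=aYb=0$ and all but at most $\theta\delta n_m$ elements of
      $S\cap V\cap I_m$ are good for $(M,a,b)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We begin by choosing the parameters. Pick $t\in(0,1)$ and $\sigma_0$ so that
  $c_0:=(1-t)Q_{\sigma_0}c$, $d_0:=(1-t)dQ_{\sigma_0}$ and $c_0X_\infty d_0$
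  differ from $c$, $d$ and $cX_\infty d$ by less than $\e/2$ in $|\cdot|_\rho$.
  Note that $c_0$ and $d_0$ have finite rank and $c_0Yd_0=0$. Let $\eta\in(0,1)$
  be small. How small is determined at the end of the proof, and depends only on
  $t$, $\e$, $\kappa$, $\|Y\|$ and $\|X_\infty\|$. Choose $\sigma\ge\rho$ so large
  that $c_1:=Q_\sigma c_0Q_\sigma$ and $d_1:=Q_\sigma d_0Q_\sigma$ satisfy the
  same three estimates, and also $\|c_1Yd_1\|\le\eta$. Let $h:=2\sigma+1$ and
  $L:=12h$, and obtain $V$ from Lemma~\ref{window-lemma} applied to $W$, $Y$ and
  $X_\infty$.

  Given $\theta$, choose $\gamma\in(0,\eta]$ with $2h^2\gamma/\eta^4\le\theta/3$,
  and take $\beta$, $\lambda_m$ and $R_m$ from Lemma~\ref{scale-lemma}. Choose
  $\omega\in(0,1)$ with
  \[
    2h\omega/\eta^2\le\theta/3\quad\text{and}\quad(26h+2)\omega\le\beta.
  \]
  Let $g(k):=\|R_mU^kQ_\sigma\|_2^2$ for $k\in I_m$, and $g(k):=0$ outside the
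  intervals $I_m$. Then $0\le g\le h$ and $\sum_{k\in I_m}g(k)\le h\rank R_m$, so
  $\mu(g)\le h\gamma$. Given $\delta$ and $\F$, obtain $S$ from
  Lemma~\ref{independence-lemma} applied to $1$, $g$ and the indicator functions
  of the members of $\F$. Then (1) holds, and almost every $m$ satisfies
  \eqref{scale-eq} and
  \[
    |S\cap I_m|\le2\delta n_m,\qquad
    \sum_{k\in S\cap I_m}g(k)\le2h\gamma\delta n_m,\qquad
    2\sigma\le\theta\delta n_m/3.
  \]
  Fix such an $m$ and a subspace $E$ as in (2), and write $R:=R_m$ and
  $\lambda:=\lambda_m$.

  Next we find an approximate solution. Let $\Lambda$ be the set of
  $k\in S\cap V$ with $[k-\sigma,k+\sigma]\cap\ZZ\subseteq I_m$, and let $J$ be the
  corresponding isometry. Since $\|RJ\|_2^2\le2h\gamma\delta n_m$, the spectral
  subspace of $|RJ|$ for $[0,\eta]$ has codimension at most
  $2h\gamma\delta n_m/\eta^2$. Let $\mathcal{L}$ consist of the vectors in that
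  subspace whose images under $J$ are orthogonal to $E+R^\perp E$. Let $p$ be the
  projection of $\ell^2(\Lambda)$ onto
  $\{x:x\otimes Q_\sigma\H\subseteq\mathcal{L}\}$. Then
  \[
    \sum_{k\in\Lambda}\|p^\perp e_k\|^2=\rank p^\perp
    \le h\bigl(2h\gamma/\eta^2+2\omega\bigr)\delta n_m
    \le\tfrac23\eta^2\theta\delta n_m.
  \]
  It follows that all but at most $\theta\delta n_m$ elements $k$ of
  $S\cap V\cap I_m$ satisfy
  \begin{equation}\label{good-eq}
    k\in\Lambda\quad\text{and}\quad\|p^\perp e_k\|\le\eta.
  \end{equation}
  Put
  \[
    M_0:=\ran J(p\otimes I),\qquad
    a_0:=J(p\otimes c_1)J^*,\qquad b_0:=J(p\otimes d_1)J^*.
  \]
  Then $M_0\subseteq\Pi_m\H$, $n:=\dim M_0\le2h\delta n_m$ and
  $\|RP_{M_0}\|\le\eta$, and $M_1:=M_0+R^\perp M_0$ is orthogonal to $E$. By the
  choice of $V$,
  \begin{equation}\label{approx-eq}
    \|a_0Wb_0\|,\ \|a_0Yb_0\|\le2\eta,\qquad
    \|a_0X_\infty b_0-J(p\otimes c_1X_\infty d_1)J^*\|\le\eta.
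  \end{equation}
  Let $b_1:=R^\perp b_0$ and $z:=a_0Zb_1$. Then $\|b_1-b_0\|\le\eta$, and
  $\|z\|\le3\eta\lambda$ by \eqref{scale-eq} and \eqref{approx-eq}.

  We now cancel $z$, using vectors on which $Z$ is comparatively large. If $z=0$,
  put $a_2:=a_0$, $b_2:=b_1$ and $M_2:=M_1$. Otherwise $\lambda>0$. Let
  $E':=E+M_1+ZM_1+Z^*M_1$ and $Z':=P_{E'}^\perp ZP_{E'}^\perp$. Since
  \[
    n+\rank(Z-Z')\le n+2\dim E'\le13n+2\dim E\le\beta n_m,
  \]
  we have $s(Z',n)\ge\lambda$. Thus there is a partial isometry $u$ with initial
  space $M_0$ and range in the spectral subspace of $|Z'|$ for
  $(\lambda/2,\infty)$. Let $v:=(\lambda/2)Z'u(u^*|Z'|^2u)^{-1}$, where the
  inverse is taken on $M_0$ and extended by zero. Then $v$ is a contraction, the
  ranges of $u$ and $v$ are orthogonal to $E'$, and $v^*Zu=(\lambda/2)P_{M_0}$. Put
  \[
    a_2:=a_0+\sqrt{6\eta}\,v^*,\qquad
    b_2:=b_1-\frac{2}{\lambda\sqrt{6\eta}}\,uz,\qquad
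    M_2:=M_1+\ran u+\ran v.
  \]
  Because $a_0Zu=v^*Zb_1=0$, we get $a_2Zb_2=0$. Both corrections have norm at
  most $\sqrt{6\eta}$.

  Finally apply Lemma~\ref{correction-lemma} to $a_2$, $b_2$ and
  $M_0\subseteq M_2$. We obtain $a$ and $b$ with $aZb=aYb=0$, carried by a
  subspace $M\supseteq M_0$ which is orthogonal to $E$ and has dimension at most
  $6n\le L\delta n_m$. By \eqref{approx-eq}, $\|a_2Yb_2\|=O(\eta^{1/2})$, and so
  \begin{equation}\label{perturbation-eq}
    \|a-a_0\|,\ \|b-b_0\|=O(\eta^{1/4}),
  \end{equation}
  with constants depending only on $\|Y\|$ and $\kappa$. As
  $\|a_0\|,\|b_0\|\le1-t$, both $a$ and $b$ are contractions when $\eta$ is small.
  If $k$ satisfies \eqref{good-eq} then $\|P_{M_0}^\perp U^kQ_\sigma\|\le\eta$, and
  \[
    |\tau_k(J(p\otimes w)J^*)-w|_\sigma\le\eta\|w\|
  \]
  for every $w$ carried by $Q_\sigma\H$. Take $w=c_1$, $d_1$ and
  $c_1X_\infty d_1$. By \eqref{approx-eq} and \eqref{perturbation-eq}, every such
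  $k$ is good when $\eta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{interpolation-at-infinity}]
  We construct a sequence of triples $(M,a,b)$, where $a$ and $b$ are contractions
  carried by the finite-dimensional subspace $M$. If $Z=0$ the first triple is
  zero. Otherwise choose unit vectors with $\langle Z\xi,\zeta\rangle\ne0$, and
  apply Lemma~\ref{correction-lemma} to $t\,\xi\otimes\zeta^*$ and
  $t\,\xi\otimes\xi^*$, with $M_0=\CC\xi$ and $E=0$. For small $t>0$ this gives a
  first triple with $aYb=0$ and
  $aZb=t^2\langle Z\xi,\zeta\rangle\,\xi\otimes\xi^*$.

  Enumerate the tuples $(c_i,d_i,\rho_i,\e_i,\theta_i)$ in which $(c_i,d_i)$
  belongs to a fixed countable strong-$*$ dense subset of $\PY$, $\rho_i\in\NN$,
  and $\e_i,\theta_i$ are positive rationals. Take $V_i$, $L_i$ and $\omega_i$
  from Lemma~\ref{block-lemma}, with $V_i$ depending only on the first four
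  entries. Choose $\delta_i\in(0,\omega_i]$ decreasing so rapidly that
  \[
    7\sum_{j>i}L_j\delta_j\le\omega_i\delta_i/2\quad\text{for all }i.
  \]
  Let $S_i$ be given by Lemma~\ref{block-lemma} for $\delta_i$ and the family of
  sets $V_i\cap V(F,\rho_i,\e_i)$, with $F\subseteq\G$ finite. This family has
  fewer than $\cont$ members.

  Run through the pairs $(m,i)$ with $i\le m$, in increasing order of $m$ and,
  for fixed $m$, in \emph{decreasing} order of $i$. At $(m,i)$, let $E$ be the
  span of all the subspaces $M$ chosen so far and their images under $Z$, $Y$,
  $X_\infty$ and the adjoints of these. If part (2) of Lemma~\ref{block-lemma},
  for the $i$th tuple, applies to $m$ and $E$, add the resulting triple to the
  sequence. If not, do nothing. For fixed $i$ and all large $m$,
  \[
    \dim E\le O(1+n_1+\dots+n_{m-1})+7n_m\sum_{j>i}L_j\delta_j
    \le\omega_i\delta_in_m.
  \]
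  Thus for each $i$ a triple is added at $(m,i)$ for almost all $m$.

  The subspaces $M$ are pairwise orthogonal, so $A:=\sum a$ and $B:=\sum b$ are
  contractions. If $M$ and $M'$ come from different triples then $P_MTP_{M'}=0$
  for $T=Z,Y,X_\infty$, and so $ATB=\sum aTb$ for these $T$. Hence $AYB=0$, and
  (1) holds.

  For each triple, the operators $A-a$, $B-b$ and $AX_\infty B-aX_\infty b$ are
  carried by $M^\perp$. Therefore, if $k$ is good for a triple added at $(m,i)$,
  then $\tau_k(A)$, $\tau_k(B)$ and $\tau_k(AX_\infty B)$ are within
  $(2+\|X_\infty\|)\e_i$ of $c_i$, $d_i$ and $c_iX_\infty d_i$ in
  $|\cdot|_{\rho_i}$. Now let $c,d,F,\rho,\e$ be as in (2). Choose the first four
  entries of a tuple so that $\rho_i=\rho$, $\e_i\le\e$, and these estimates imply
  the three required ones. The set $V':=V_i\cap V(F,\rho_i,\e_i)$ belongs to $q$,
  so we may choose the fifth entry with $\theta_i<\mu(V')$. The elements of
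  $S_i\cap V'$ which are good for a triple added at some $(m,i)$ then form a set
  of mean at least $\delta_i(\mu(V')-\theta_i)>0$.
\end{proof}

\section{The closed irreducible algebras}

We shall build a maximal triangular algebra by excluding unwanted operators one
at a time. Write $\A(\G)$ for the norm closed algebra generated by $\D$ and $\G$.
The following definition lists what each step must preserve.

\begin{definition}
  A \emph{tame extension} of $\G$ is a recurrent set $\G'\supseteq\G$ such that
  \begin{enumerate}
    \item $\G'\setminus\G$ is finite;
    \item there is a contractive homomorphism $\A(\G')\to\A(\G)$ which fixes
      $\A(\G)$ pointwise;
    \item every self-adjoint element of $\A(\G')$ lies in $\A(\G)$.
  \end{enumerate}
\end{definition}

Condition (3) will be verified by deforming the new generators analytically to
zero.

\begin{lemma}\label{analytic-lemma}
  Let $\A\subseteq\bh$ be a unital algebra and let $\Omega$ be an open subset of
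  a complex Banach space. Let $\pi_w:\A\to\bh$, $w\in\Omega$, be unital
  contractive homomorphisms such that $w\mapsto\pi_w(T)$ is a continuous
  polynomial map for a norm dense set of $T\in\A$. If $S\in\A$ is self-adjoint
  then $w\mapsto\pi_w(S)$ is locally constant.
\end{lemma}

\begin{proof}
  For a unit vector $\xi$, the functional $\langle\pi_w(\cdot)\xi,\xi\rangle$ is
  unital and contractive. It extends to a state of $\bh$ and so is real at $S$.
  Thus $\langle\pi_w(S)\xi,\xi\rangle$ is a real-valued uniform limit of
  polynomials in $w$. It is therefore constant on each complex disc in $\Omega$,
  and hence on each ball.
\end{proof}

\begin{proposition}\label{extension-prop}
  Let $\G$ be a recurrent set of cardinality less than $\cont$.
  \begin{enumerate}
    \item[(a)] There is an operator $A$ such that $\G\cup\{A\}$ and
      $\G\cup\{A^*\}$ are tame extensions of $\G$, and $\A(\{A\})$ and
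      $\A(\{A^*\})$ are irreducible.
    \item[(b)] If $X\notin\A(\G)$, there is a tame extension $\G'$ of $\G$ such
      that no triangular algebra contains both $\A(\G')$ and $X$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Write $\A:=\A(\G)$. By a \emph{polynomial} we mean a finite sum of words
  $T_0x_1T_1\cdots x_nT_n$, where the $x_j$ are variables and the
  \emph{coefficients} $T_j$ lie in $\A$. Apply
  Theorem~\ref{interpolation-at-infinity} to $X$, taking $X=0$ for part (a). For
  each $(c,d)\in\PY$ there is a net of integers $k$ along which, strong-$*$,
  \[
    \tau_k(T)\to T\ \ (T\in\A),\quad \tau_k(A)\to c,\quad \tau_k(B)\to d,\quad
    \tau_k(AX_\infty B)\to cX_\infty d.
  \]
  The $\tau_k$ are isometric and the norm is strongly lower semicontinuous, so:
  \begin{itemize}
    \item[$(*)$] The norm of a polynomial in $A$, $B$, $AX_\infty B$ and their
      adjoints does not increase when these operators are replaced by $c$, $d$,
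      $cX_\infty d$ and their adjoints.
  \end{itemize}
  Moreover, part (2) of the theorem with $(c,d)=(A,B)$ shows that $\G$ remains
  recurrent when any of these six operators are adjoined to it.

  For (a) we have $Y=0$. By $(*)$, for $|z|\le1$ there is a contractive
  homomorphism $\pi_z$ on $\A(\G\cup\{A\})$ which fixes $\A$ and sends $A$ to
  $zA$. Each $\pi_z(S)$ is continuous on the closed disc, being a uniform limit of
  polynomials in $z$. If $S=S^*$, Lemma~\ref{analytic-lemma} gives
  $S=\pi_1(S)=\pi_0(S)\in\A$. So the extension is tame, with $\pi_0$ as the
  homomorphism onto $\A$. The same argument, with $c=\bar zA$, applies to $A^*$.
  An invariant projection $P$ for $\A(\{A\})$ commutes with $\D$, so it lies in
  $\D$ and is fixed by every $\tau_k$. From $P^\perp AP=0$ we then get
  $P^\perp cP=0$ for all contractions $c$, and $P$ is $0$ or $I$. Taking adjoints,
  $\A(\{A^*\})$ is irreducible as well.

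  For (b) there are two cases.

  \textbf{Case 1:} $Z\ne0$. Let $C:=AX_\infty B$ and $\G':=\G\cup\{A,B,C\}$. Since
  $(zA,zB)\in\PY$ for $|z|\le1$, the substitutions
  $(A,B,C)\mapsto(zA,zB,z^2C)$ define contractive homomorphisms, and $\G'$ is tame
  just as in (a). Any algebra containing $\A(\G')$ and $X$ contains $AXB-C=AZB$.
  It therefore contains a rank-one projection, which does not lie in $\D$.

  \textbf{Case 2:} $Z=0$, so that $\Phi(X)=X$ and $Y=0$. Let $C:=(AXB)^*$ and
  $\G':=\G\cup\{A,B,C\}$. Any algebra containing $\A(\G')$ and $X$ contains both
  $C$ and $C^*$. The translates $\tau_k(C^*)$ cluster both at $0$ and at $X\ne0$,
  so $C\notin\D$ and such an algebra is not triangular.

  It remains to prove that $\G'$ is tame. By $(*)$, every polynomial $f$ in three
  variables satisfies
  \begin{equation}\label{domination-eq}
    \|f(c,d,(cXd)^*)\|\le\|f(A,B,C)\|
  \end{equation}
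  for all contractions $c,d$. The third argument is not analytic in $c$ and $d$,
  and we shall use the hypothesis $X\notin\A$ to let it vary independently.

  First we claim that \eqref{domination-eq} holds for contractions $c,d$ on any
  countable direct sum of copies of $\H$, where $X$ and the coefficients act
  diagonally. Write $\tilde T$ for the diagonal action of $T$. By strong-$*$
  approximation it suffices to treat a finite sum $\H^n$, with $c$ and $d$ carried
  by $(Q_\sigma\H)^n$. For integers $k_1,\dots,k_n$ define $J:\H^n\to\H$ by
  $J(x_1,\dots,x_n):=\sum_iU^{k_i}x_i$, and take the iterated limit along $q$ in
  $k_n,\dots,k_1$. The entries of $J^*TJ$ are $U^{-k_i}TU^{k_j}$, and so
  $J^*J\to I$ and $J^*XJ\to\tilde X$ weakly. Eventually $J$ is isometric on
  $(Q_\sigma\H)^n$, and then $c_J:=JcJ^*$ and $d_J:=JdJ^*$ are contractions on
  $\H$. For $T\in\A$ we have $TJ-J\tilde T\to0$ strongly, by the choice of $q$.
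  Since $c$ and $d$ have finite rank, the operators
  \[
    c_JJ-Jc,\qquad d_JJ-Jd,\qquad (c_JXd_J)^*J-J(c\tilde Xd)^*
  \]
  also tend strongly to $0$. Hence so does
  $f(c_J,d_J,(c_JXd_J)^*)J-Jf(c,d,(c\tilde Xd)^*)$. As $\|Jx\|\to\|x\|$ for every
  $x$, the claim follows.

  Now let $\Delta:=\dist(X,\A)>0$, and let $\Omega$ be the open set of
  $(c,d,g)\in\bh^3$ such that
  \[
    \|g-(cXd)^*\|<\tfrac12\Delta(1-r^2),
    \quad\text{where }r:=\max\{\|c\|,\|d\|\}.
  \]
  We shall show that
  \begin{equation}\label{open-domination-eq}
    \|f(c,d,g)\|\le\|f(A,B,C)\|\quad\text{for all }(c,d,g)\in\Omega.
  \end{equation}
  The coefficients of $f$ span a finite-dimensional, hence weak-$*$ closed,
  subspace at distance at least $\Delta$ from $X$. So there is a normal functional
  $\varphi$ which vanishes on them and satisfies $\varphi(X)=1$ and
  $\|\varphi\|\le2/\Delta$. Write
  $\varphi(T)=\langle(T\otimes I)\xi,\zeta\rangle$, where
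  $\xi,\zeta\in\H\otimes\ell^2$ have norm at most $(2/\Delta)^{1/2}$. Let
  $\alpha:=(\Delta(1-r^2)/2)^{1/2}$ and $w:=g^*-cXd$, so that $\|w\|<\alpha^2$.
  Put $\H':=(\H\otimes\ell^2)\otimes\H$, and define $d':\H\to\H'$ and
  $c':\H'\to\H$ by
  \[
    d'x:=\alpha\,\xi\otimes x,\qquad
    c'(y\otimes x):=\alpha^{-1}\langle y,\zeta\rangle\,wx.
  \]
  Then $\|c'\|^2,\|d'\|^2\le1-r^2$ and $c'(T\otimes I\otimes I)d'=\varphi(T)w$.
  On $\H\oplus\H'$, where $\tilde T=T\oplus(T\otimes I\otimes I)$, the operators
  \[
    \hat c:=\begin{pmatrix}c&c'\\0&0\end{pmatrix}
    \quad\text{and}\quad
    \hat d:=\begin{pmatrix}d&0\\d'&0\end{pmatrix}
  \]
  are contractions, and $(\hat c\tilde X\hat d)^*=g\oplus0$. Multiply out the
  upper left entry of $f(\hat c,\hat d,g\oplus0)$. Any term involving $c'$ or $d'$
  has a factor $c'(T\otimes I\otimes I)d'$ with $T$ a coefficient of $f$, and so
  vanishes. This entry is therefore $f(c,d,g)$, and \eqref{open-domination-eq}
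  follows from the claim.

  By \eqref{open-domination-eq}, evaluation at each point of $\Omega$ defines a
  unital contractive homomorphism of $\A(\G')$. Let $\pi_t$ be evaluation at
  $(tA,tB,t^2C)$. This point lies in $\Omega$ for $0\le t<1$, and $\pi_1$ is the
  identity map. If $S\in\A(\G')$ is self-adjoint then $\pi_t(S)$ is continuous on
  $[0,1]$, and constant on $[0,1)$ by Lemma~\ref{analytic-lemma}. Thus
  $S=\pi_0(S)\in\A$, and $\G'$ is tame.
\end{proof}

We are now ready for the main result. Its hypotheses hold for
$\G_0=\emptyset$, when $\A(\G_0)=\D$.

\begin{theorem}\label{main-thm}
  Let $\G_0$ be a recurrent set of cardinality less than $\cont$ such that
  $\A(\G_0)$ is triangular. Then $\A(\G_0)$ is contained in a norm closed
  irreducible maximal triangular algebra. Indeed it is contained in $2^\cont$ such
  algebras, no two of which are similar.
\end{theorem}

\begin{proof}
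  Enumerate $\bh$ as $(X_\alpha)_{\alpha<\cont}$. We define an increasing chain of
  recurrent sets $\G_\alpha$, $\alpha\le\cont$. To obtain $\G_{\alpha+1}$ from
  $\G_\alpha$, first adjoin one of the operators $A$, $A^*$ of
  Proposition~\ref{extension-prop}(a). Then, if $X_\alpha$ is not in the resulting
  closed algebra, apply Proposition~\ref{extension-prop}(b) to $X_\alpha$. At limit
  ordinals take unions, which preserves recurrence because that is a property of
  finite subsets. For $\alpha<\cont$ we have
  $|\G_\alpha|\le\max\{|\G_0|,|\alpha|,\aleph_0\}<\cont$, so the recursion can
  always proceed. Let $\T_\alpha:=\A(\G_\alpha)$ and $\T:=\T_\cont$.

  For $\alpha\le\beta$ there are contractive homomorphisms
  $\pi_{\alpha,\beta}:\T_\beta\to\T_\alpha$ which fix $\T_\alpha$ and extend one
  another as $\beta$ increases. Indeed, at successor steps we compose with the
  homomorphisms supplied by tameness, and at limit steps we extend by continuity.

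  We show by induction on $\beta$ that each self-adjoint $S\in\T_\beta$ lies in
  $\D$. This holds for $\beta=0$ by hypothesis, and at successor steps by
  tameness. Let $\beta$ be a limit ordinal. For $\alpha<\beta$, the operator
  $\pi_{\alpha,\beta}(S)$ is self-adjoint, since $\pi_{\alpha,\beta}$ is unital and
  contractive, and so it lies in $\D$. But
  \[
    \|S-\pi_{\alpha,\beta}(S)\|\le2\dist(S,\T_\alpha)\longrightarrow0
    \quad\text{as }\alpha\to\beta,
  \]
  and hence $S\in\D$.

  Thus $\T$ is a norm closed triangular algebra, and it is irreducible because
  $\T_1$ is. Each $X_\alpha$ either belongs to $\T$ or belongs to no triangular
  algebra containing $\T$. So $\T$ is maximal triangular.

  Finally, fix the outcome of Proposition~\ref{extension-prop} for every possible
  input. The construction then depends only on the sequence of $\cont$ choices
  between $A$ and $A^*$. If two sequences first differ at $\alpha$, then one of
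  the algebras contains the operator $A$ of that step and the other contains
  $A^*$. Since $A\notin\D$, the algebras are distinct. This gives $2^\cont$
  algebras, and a similarity class has at most $\cont$ members.
\end{proof}

\section{Examples}

In this section we look at irreducible triangular algebras of two opposite
kinds. The first is of the type found by Kadison and Singer, and it extends to a
norm closed maximal triangular algebra.

\begin{example}
  Let $\theta$ be irrational and let $Ge_k:=e^{2\pi ik\theta}e_k$. Under the
  Fourier transform, $\A(\{G\})$ is the closed algebra generated by the
  multiplication operators on the circle and an irrational rotation. Since
  $\tau_k(G)=e^{2\pi ik\theta}G$, equidistribution shows that $\{G\}$ is recurrent.
  The same formula shows that the substitution $G\mapsto zG$ is isometric on
  polynomials over $\D$ when $|z|=1$, and so contractive when $|z|\le1$. By
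  Lemma~\ref{analytic-lemma}, $\A(\{G\})$ is triangular, and
  Theorem~\ref{main-thm} applies to it.
\end{example}

The second kind has no norm closed triangular extension, and gives a negative
answer to the question of \cite{MRR}. As in Lemma~\ref{scale-lemma}, the point is
that compact operators can have a residue at infinity after rescaling. In view of
the finite-rank theorem of \cite{MRR}, the numbers $\e_j$ below cannot be allowed
to vanish.

\begin{theorem}\label{compact-thm}
  Let $(\e_j)$ be a sequence of positive numbers. There are compact operators $K$
  and $K'$, with $s(K,j),s(K',j)\le\e_j$ for all $j$, such that
  \begin{enumerate}
    \item the algebra generated by $\D$, $K$ and $K'$ is triangular;
    \item the algebra generated by $K$ and $K'$ is norm dense in the compact
      operators.
  \end{enumerate}
  In particular $K$ and $K'$ have no common non-trivial invariant subspace, and
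  so are not simultaneously triangularizable.
\end{theorem}

\begin{proof}
  Bold letters denote pairs of operators, with the maximum norm. Choose pairs of
  contractions $\bc_n$, carried by $Q_n\H$, such that every pair of contractions
  is the strong-$*$ limit of a subsequence. We define pairs $\bK_n$ carried by
  $Q_{\sigma_n}\H$, and numbers $r_n>0$, starting with $\bK_0=0$, $\sigma_0=0$ and
  $r_0=1$. At step $n$ let $p_n:=n(2\sigma_{n-1}+1)$ and
  \[
    \bH_n:=\sum_{l=1}^{p_n}U^{3nl}\bc_nU^{-3nl}.
  \]
  This is an orthogonal sum, so $\|\bH_n\|\le1$. Choose $\sigma_n>\sigma_{n-1}$
  so that $\bH_n$ is carried by $Q_{\sigma_n}\H$, and put
  \[
    \lambda_n:=\tfrac14\min\{r_{n-1},\e_1,\dots,\e_{2\sigma_n+1}\}.
  \]
  The pairs which generate a full matrix algebra form a non-empty Zariski open
  set, and so are dense. We can therefore choose $\bK_n$ generating
  $B(Q_{\sigma_n}\H)$ with $\|\bK_n-\bK_{n-1}-\lambda_n\bH_n\|\le\lambda_n/n$. Take
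  $r_n\le\lambda_n/n$ so small that any pair within $r_n$ of $\bK_n$ generates an
  algebra which comes within $1/n$ of $e_i\otimes e_j^*$ for all
  $|i|,|j|\le\sigma_n$.

  Since $\|\bK_{n+1}-\bK_n\|\le r_n/2$ and $r_{n+1}\le r_n/4$, the pairs converge
  to a pair $\bK=(K,K')$ of compact operators with $\|\bK-\bK_n\|\le r_n$. This
  gives (2). Also
  \[
    \bK=\bK_{n-1}+\lambda_n\bH_n',\quad\text{where }\|\bH_n'-\bH_n\|\le2/n.
  \]
  Given $j$, take the least $n\ge1$ with $j\le2\sigma_n+1$. The entries of
  $\bK_{n-1}$ have rank less than $j$, so $s(K,j),s(K',j)\le3\lambda_n\le\e_j$.

  To prove (1), suppose that $D+f(\bK)$ is self-adjoint, where $D\in\D$ and $f$ is
  a polynomial with coefficients in $\D$ and no constant term. Then $D-D^*$ is
  compact, hence zero, and so $f(\bK)$ is self-adjoint. We show that $f(\bK)=0$.
  Discard those homogeneous components of $f$ which vanish identically on $\bh^2$.
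  Suppose that some component remains, and let $f_j$ be the one of lowest degree
  $j\ge1$. As $\lambda_n\to0$,
  \begin{equation}\label{leading-eq}
    \|\lambda_n^{-j}f(\lambda_n\bH_n')-f_j(\bH_n)\|\longrightarrow0.
  \end{equation}
  Let $R_n$ be the range projection of $f(\bK)-f(\lambda_n\bH_n')$. Each term in
  the expansion of this difference has a factor from $\bK_{n-1}$, so
  $\rank R_n\le C(2\sigma_{n-1}+1)$ with $C$ depending only on $f$. Moreover
  \begin{equation}\label{selfadjoint-eq}
    R_n^\perp f(\lambda_n\bH_n')R_n^\perp=R_n^\perp f(\bK)R_n^\perp
    \quad\text{is self-adjoint.}
  \end{equation}
  Since $\sum_{l=1}^{p_n}\|R_nU^{3nl}Q_n\|_2^2\le\rank R_n$, one of the integers
  $k_n=3nl$ satisfies $\|\tau_{k_n}(R_n)Q_n\|^2\le C/n$. Thus
  $\tau_{k_n}(R_n)\to0$ strongly, while $\tau_{k_n}(\bH_n)-\bc_n$ is carried by
  $Q_n^\perp\H$.

  Let $\bc$ be any pair of contractions. Apply $\lambda_n^{-j}\tau_{k_n}$ to
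  \eqref{selfadjoint-eq} and pass to the limit along a subsequence on which
  $\bc_n\to\bc$. By \eqref{leading-eq}, $f_j(\bc)$ is self-adjoint. The same then
  holds for $f_j(z\bc)=z^jf_j(\bc)$ whenever $|z|=1$, and so $f_j(\bc)=0$. By
  homogeneity $f_j$ vanishes identically, which is a contradiction.
\end{proof}

Any maximal triangular algebra containing $\D$, $K$ and $K'$ is irreducible, and
its norm closure contains all the compact operators. So among the irreducible
maximal triangular algebras with diagonal $\D$, both closed and non-closed ones
occur.

\section{Characterizing the invariant lattices}\label{lattice-section}

We finish by combining Theorem~\ref{main-thm} with the Interpolation Theorem. The
former takes care of the atoms of a nest and the latter of its continuous part,
where we follow the argument of \cite[Proposition~5.1]{OrrNew}.

\begin{theorem}\label{lattice-thm}
  A nest $\N$ on a separable Hilbert space is the lattice of invariant projections
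  of a norm closed maximal triangular algebra if and only if every atom of $\N$
  has rank one or infinite rank.
\end{theorem}

\begin{proof}
  Necessity is well known. If $\N$ is the invariant lattice of a triangular
  algebra, then the compression of the algebra to an atom is triangular and
  irreducible. By Burnside's Theorem this is impossible in finite dimension
  greater than one.

  For sufficiency, let $P_i$ be the atoms. On the range of each $P_i$ choose a
  norm closed irreducible maximal triangular algebra $\T_i$, using the scalars if
  $P_i$ has rank one. Write $F:=I-\sum_iP_i$ as a sum of projections $F_j\in\N'$
  onto cyclic subspaces for $\N''$. The nest $\N F$ on the range of $F$ is
  continuous, and each $\Alg(\N F_j)$ is triangular. Let $\mathcal{B}$ be the
  algebra of bounded block diagonal operators with blocks in the algebras $\T_i$
  and $\Alg(\N F_j)$. It is a triangular subalgebra of $\Alg\N$, and its diagonal
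  $\mathcal{M}$ contains $\N$.

  Let $\R$ be the linear span of the operators $NXN^\perp$, with $N\in\N$ and $X$
  arbitrary. This is an ideal of $\Alg\N$, so $\mathcal{B}+\R$ is an algebra.
  Suppose that $S=T+R$ is self-adjoint, with $T\in\mathcal{B}$ and $R\in\R$. Then
  $S$ commutes with $\N$. There is a finite partition of $I$ into differences $P$
  of members of $\N$ with $PRP=0$, and so $S=\sum PTP\in\mathcal{B}$. Thus
  $\mathcal{B}+\R$ is triangular. Let $\T$ be any maximal triangular algebra
  containing it.

  If $X\in\T$ and $N\in\N$, then $N^\perp XN$ lies in $\T$ and its adjoint lies in
  $\R$. So it belongs to $\mathcal{M}$, and is zero. Hence $\T\subseteq\Alg\N$.
  Conversely, let $P$ be an invariant projection for $\T$. Invariance under $\R$
  shows that $P\le N$ or $P\ge N$ for each $N\in\N$. Thus either $P\in\N$, or $P$
  lies strictly between the endpoints of an atom. The latter is excluded by
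  irreducibility of the $\T_i$, so the invariant lattice of $\T$ is $\N$.

  By maximality, $\T$ will be norm closed if every self-adjoint $S$ in its closure
  lies in $\mathcal{M}$. Such an $S$ belongs to $\N'$, and so commutes with the
  $P_i$. The algebra $P_i\T P_i$ is triangular on the range of $P_i$ and contains
  $\T_i$, so it equals $\T_i$. Since $\T_i$ is closed, $P_iSP_i\in\T_i$. Also
  $F_jSF_j\in\Alg(\N F_j)$. It remains to show that $W:=F_jSF_l$ is zero when
  $j\ne l$.

  We use the spectral measure and diagonal seminorms of $\N F$. Let $a>0$, put
  $K:=\{t:i_t(W)\ge2a\}$, and choose $T\in\T$ with $\|T-S\|<a$. Then
  $i_t(F_jTF_l)\ge a$ on $K$. By Theorem~\ref{interpolation-thm}, after
  multiplying by $E(K)$, there are $A,B\in\Alg(\N F)$ with $AF_jTF_lB=E(K)$. Hence
  \[
    E(K)W=(F_jAF_j)\,T\,(F_lBWF_l)\in\T.
  \]
  Since $i_t(W^*)=i_t(W)$, exchanging $j$ and $l$ shows that its adjoint $E(K)W^*$
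  is in $\T$ too. Thus $E(K)W$ lies in $\mathcal{M}$ and commutes with $F_j$, and
  so it is zero. The complement of $K$ is covered by countably many intervals $O$
  with $\|E(O)W\|<2a$. As $W$ commutes with the spectral measure, it follows that
  $\|W\|\le2a$. Since $a$ was arbitrary, $W=0$.
\end{proof}

\end{document}
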